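# Quotients of numerical semigroups: facets, denominators, and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart, O'Neill and Woods proved that a numerical semigroup has the form $\langle b_1,\dots,b_k\rangle/d$ if and only if it is a projection of the lattice points of a cone with $k$ rays. We show that a cone with $k$ facets suffices, that every sufficiently large denominator $d$ can be used, and that one can take $b_j=O(d^{1-1/k})$, which is sharp. We also characterize projections of arbitrary $k$-dimensional cones in terms of quotients. We use these results to disprove their conjecture that quotient rank and normalescence rank are computable. Being a $k$-quotient is undecidable for every sufficiently large fixed $k$, but decidable for $k=3$.

## 1. Introduction

A *numerical semigroup* is a cofinite submonoid $S$ of $\mathbb N=\{0,1,2,\dots\}$. Throughout, $a_1,\dots,a_n$ are its minimal generators and $F=\max(\mathbb Z\setminus S)$. The elements of $\mathbb N\setminus S$ are its *gaps*. We call $S$ a *$k$-quotient* if
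$$S=\langle b_1,\dots,b_k\rangle/d:=\{t\in\mathbb N: dt\in\langle b_1,\dots,b_k\rangle\}$$
for some positive integers $b_1,\dots,b_k,d$. The least such $k$ is the *quotient rank* $\operatorname{qr}(S)$.

A *model* of $S$ is a triple $(\Lambda,C,\pi)$ such that
$$\pi(C\cap\Lambda)=S,$$
where $\Lambda$ is a full lattice in a real vector space $V$, $C\subseteq V$ is a rational polyhedral cone, and $\pi$ is a linear form with $\pi(\Lambda)\subseteq\mathbb Z$. We call $\pi$ the *height*. A *lift* of $s\in S$ is a point of $C\cap\Lambda$ of height $s$. The dimension and facets of a model are those of $C$.

We call $S$ *$k$-normalescent* if it has a model of dimension at most $k$. The least such $k$ is the *normalescence rank* $\operatorname{nr}(S)$. These definitions agree with those of [2], since one can always multiply $C$ by a ray of height zero.

### Previous results

The main theorem of Bogart, O'Neill and Woods [2] says that $S$ is a $k$-quotient if and only if it has a model whose cone is generated by $k$ vectors. It does not say which denominators can be used. It is a partial converse to the inequality $\operatorname{nr}(S)\le \operatorname{qr}(S)$, and [2] gives an example with $\operatorname{nr}=3$ and $\operatorname{qr}=4$.

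The 2-quotients are the proportionally modular semigroups, and they can be recognized algorithmically; see [7]. Whether $k$-quotients can be recognized for $k\ge3$ is asked in [1, Problem 1.2] and in [5]. In [2] it is conjectured that both ranks are computable. Ojeda and Rosales [6] record the computation of quotient rank as open in 2026.

### New results

In our first theorem, (a)⇔(b) is the main theorem of [2]. The rest is new.

**Theorem A.** *For a numerical semigroup $S$ and $k\ge1$, the following are equivalent.*

- (a) *$S$ is a $k$-quotient.*
- (b) *$S$ has a model whose cone is generated by $k$ vectors.*
- (c) *$S$ has a model with at most $k$ facets.*
- (d) *For every sufficiently large integer $d$ there are positive integers $b_1,\dots,b_k=O_{S,k}(d^{1-1/k})$ with greatest common divisor $1$ such that $S=\langle b_1,\dots,b_k\rangle/d$.*

*For every $k\ge2$, the exponent $1-1/k$ is best possible.*

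For example, the cone over an $r$-cube has $2^r$ rays but only $2r$ facets. Condition (c) also gives $\operatorname{qr}(S_1\cap S_2)\le\operatorname{qr}(S_1)+\operatorname{qr}(S_2)$, by means of the cone $\{(x_1,x_2)\in C_1\times C_2:\pi_1(x_1)=\pi_2(x_2)\}$.

The second theorem extends the correspondence to all cones of a given dimension. Let $q$ be the least odd integer exceeding both $F$ and $a_1+\dots+a_n$. For $e\ge0$ put
$$t_0=2^e,\qquad t_j=2^{e-j}5^jq\quad(1\le j\le e),\qquad S^{[e]}=\langle t_0,\dots,t_e\rangle\setminus 2^e(\mathbb N\setminus S).$$

**Theorem B.** *The set $S^{[e]}$ is a numerical semigroup, and the following hold.*

1. *$\operatorname{nr}(S^{[e]})=\operatorname{nr}(S)+e$.*
2. *If $S$ has a model of dimension at most $k$ with at most $e$ facets, then $S^{[e]}$ is a $(k+e)$-quotient.*
3. *For $e\ge2^n$, the semigroup $S$ is $k$-normalescent if and only if $S^{[e]}$ is a $(k+e)$-quotient.*
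4. *There are $3$-normalescent semigroups of arbitrarily large quotient rank.*

The third theorem disproves the conjecture of [2] and settles the first open case, $k=3$. The input is a generating set of $S$.

**Theorem C.**

1. *For each fixed $k\ge8$, it is undecidable whether $S$ is $k$-normalescent.*
2. *There is a constant $k_0$ such that, for each fixed $k\ge k_0$, it is undecidable whether $S$ is a $k$-quotient. For such $k$, no computable function of $F$ bounds the least denominator needed to write a $k$-quotient as $\langle b_1,\dots,b_k\rangle/d$.*
3. *Both problems are decidable for $k\le3$.*

We do not optimize $k_0$, and we do not settle the intermediate values of $k$.

The ideas of perturbing a simplicial cone and using an adjugate matrix come from [2]. Our parity arguments refine one in [1, 2]. Lemma 6 is a variant of Shitov's theorem on rank-three matrix completion [8, §4]. Beyond textbook facts, the proofs use the Davis–Putnam–Robinson–Matiyasevich theorem, the planar flatness theorem and Tarski's theorem. Each is stated where it is used.

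## 2. Three lemmas on cones

We may always replace $V$ by the span of $C$. Call a model *positive* if $C$ spans $V$ and $\pi>0$ on $C\setminus\{0\}$.

**Lemma 1.** *Every model can be replaced by a positive one without increasing its dimension or its number of facets.*

*Proof.* Let $C$ span $V$ and have facet inequalities $y_j\ge0$. Let $W$ be the span of the face $C\cap\ker\pi$, and let $z$ be a lattice point in the relative interior of this face. Define $C'\supseteq C$ by keeping only the inequalities with $y_j(z)=0$. These $y_j$ vanish on $W$.

If $x\in C'$, then $x+mz\in C$ for all large integers $m$. Hence $\pi(C'\cap\Lambda)=S$, and $\pi>0$ on $C'\setminus W$. Now pass to $V/W$. ∎

For a real matrix $Y$ with $k$ columns, write $C_Y=\{x\in\mathbb R^k:Yx\ge0\}$.

**Lemma 2.** *Let $\pi$ be an integral linear form that is positive on $C_Y\setminus\{0\}$.*

1. *Let $G>0$. For all $Y'$ sufficiently close to $Y$, the form $\pi$ is positive on $C_{Y'}\setminus\{0\}$, and every integer point of $C_{Y'}$ of height at most $G$ lies in $C_Y$.*
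2. *Suppose $Y$ is invertible and $\pi(C_Y\cap\mathbb Z^k)=S$. Then there is a nonempty open set of invertible matrices $Y'$ such that $\pi>0$ on $C_{Y'}\setminus\{0\}$ and $\pi(C_{Y'}\cap\mathbb Z^k)=S$.*

*Proof.* (1) There is $\kappa>0$ such that $\pi(x)\ge\kappa\|x\|$ on $C_{Y'}$ for all $Y'$ near $Y$. Otherwise a limit of unit vectors would give a unit vector in $C_Y$ of nonpositive height. Only finitely many integer points have norm at most $G/\kappa$. Each of these that lies outside $C_Y$ strictly violates an inequality, and still does so for $Y'$ near $Y$.

(2) Fix lifts $w_i$ of the $a_i$, and apply (1) with $G>F$. Every $Y'$ near $Y$ with all entries of all $Y'w_i$ positive has the required properties. This condition is open. It holds if we add a small positive multiple of $\pi$ to each row of $Y$. ∎

**Lemma 3.** *Let $K\subseteq\mathbb R^m$ be a rational polyhedral cone, let $\xi_0$ be a linear form positive on $K\setminus\{0\}$, and let $Z\subseteq\mathbb Z^m$ be finite. There is a linear form $\varphi$, positive on $K\setminus\{0\}$, such that $\varphi(\mathbb Z^m)=\mathbb Z$ and*
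$$z\in Z,\quad h\in K\cap\mathbb Z^m,\quad \varphi(z)=\varphi(h)\quad\Longrightarrow\quad z=h. \tag{1}$$
*Such a form can be computed from $K$ and $Z$. It can also be chosen with direction arbitrarily close to that of $\xi_0$.*

*Proof.* All $\xi$ in a small bounded neighbourhood of $\xi_0$ satisfy $\xi(h)\ge\kappa\|h\|$ on $K$, for a fixed $\kappa>0$. So the equations $\xi(z)=\xi(h)$ confine $h$ to a fixed finite set. Choose a rational $\xi$ outside the finitely many hyperplanes $\xi(z-h)=0$ with $z\ne h$, and rescale it. Positivity and (1) can be checked for any given $\varphi$, so a search finds one. ∎

## 3. Proof of Theorem A

**(a)⇒(b).** Use the *standard model*
$$\Lambda=\{y\in\mathbb Z^k:d\mid b\cdot y\},\qquad C=\mathbb R^k_{\ge0},\qquad \pi(y)=b\cdot y/d.$$

**(b)⇒(c).** Let $L:\mathbb R^k\to V$ send the standard basis to lattice vectors generating $C$. Write a lift of each $a_i$ as $L(\theta_i)$ with $\theta_i\in\mathbb Q^k_{\ge0}$. Then $(\mathbb Z^k+\sum_i\mathbb Z\theta_i,\ \mathbb R^k_{\ge0},\ \pi\circ L)$ is a model with $k$ facets.

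The implication (d)⇒(a) is trivial. For (c)⇒(d) we use an elementary sieve.

**Lemma 4.** *Fix $k\ge2$, $\varepsilon>0$ and row vectors $y_1,\dots,y_{k-1}\in\mathbb R^k$. Put $R=\varepsilon d^{1/k}$. For every large integer $d$ there is an integer $(k-1)\times k$ matrix with rows $\beta_j=Ry_j+O(\sqrt R)$ whose maximal minors have greatest common divisor $1$, and whose minor on the first $k-1$ columns is coprime to $d$.*

*Proof.* Let $m\ne0$ have $\omega$ distinct prime factors. Let $\ell(x)=\alpha_0+\sum_{i=1}^s\alpha_ix_i$ be integral, with $\gcd(\alpha_1,\dots,\alpha_s,m)=1$. We claim that each $x_i$ can be chosen from any prescribed run of $H>4^\omega$ consecutive integers so that $\gcd(\ell(x),m)=1$.

Assign each prime $p\mid m$ to the last index $i$ with $p\nmid\alpha_i$, and choose $x_1,x_2,\dots$ in order. Each $x_i$ must avoid one residue class modulo each prime assigned to $i$. By inclusion–exclusion, at least $H2^{-\omega}-2^\omega>0$ choices remain. This proves the claim. Since $4^\omega=O_\delta(|m|^\delta)$ for every $\delta>0$, intervals of length $\sqrt R$ suffice for all $|m|\le d^2$ once $d$ is large.

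Let $D_j$ be the leading $j\times j$ minor, with $D_0=1$. Let $D'_j$ be the minor on rows $1,\dots,j$ and columns $1,\dots,j-1,j+1$. We choose the rows in order so that
$$\gcd(D_j,d)=\gcd(D_j,D_j')=1.$$
In particular $D_j\ne0$. All minors will be $O(R^{k-1})$, hence at most $d$ in absolute value.

As a linear form in $\beta_{j1},\dots,\beta_{jj}$, the minor $D_j$ has coprime coefficients. Indeed, $D_1=\beta_{11}$, and for $j\ge2$ the coefficients include $D_{j-1}$ and $-D'_{j-1}$. Use the claim to make $D_j$ coprime to $dD_{j-1}$. Next, $D'_j$ is an affine function of $\beta_{j,j+1}$ with coefficient $D_{j-1}$. Use the claim again to make $D'_j$ coprime to $D_j$. Choose the remaining entries of the row by rounding. ∎

**(c)⇒(d).** *Step 1: a simplicial model.* By Lemma 1, take a positive model with $C=\{y_1\ge0,\dots,y_k\ge0\}$, where the $y_j$ are integral and may repeat. The map $y=(y_1,\dots,y_k):V\to\mathbb R^k$ is injective because $C$ is pointed.

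For small rational $\delta>0$, the form $\pi-\delta\sum_j y_j$ is nonnegative on $C$. By Farkas' lemma, $\pi=\sum_j\lambda_jy_j$ with all $\lambda_j$ positive and rational. Put $\pi'(x)=\lambda\cdot x$.

Choose integer vectors $g_1,\dots,g_r$ that form a basis of a complement of $y(V)$ and satisfy $\pi'(g_i)\in\mathbb Z$. For a positive integer $m$, set
$$\Lambda_m=y(\Lambda)+m(\mathbb Zg_1+\dots+\mathbb Zg_r).$$
The set $\{x\ge0:\pi'(x)\le F\}$ is bounded. For large $m$, all its points in $\Lambda_m$ therefore lie in $y(\Lambda)$, and so none has a gap as its height. Thus $(\Lambda_m,\mathbb R^k_{\ge0},\pi')$ is a positive model of $S$.

If $k=1$, this gives $S=\mathbb N=\langle1\rangle/d$. Assume $k\ge2$. Choose coordinates in which the lattice is $\mathbb Z^k$ and the height, again called $\pi$, is the last coordinate. Let $\mathcal U$ be the open set from Lemma 2(2). Fix $Y\in\mathcal U$, and from now on let $y_1,\dots,y_k$ denote its rows.

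*Step 2: prescribing the determinant.* Fix a small $\varepsilon>0$. Take $R$ and $\beta_1,\dots,\beta_{k-1}$ from Lemma 4, and let $s$ be the sign of $\det Y$. The linear form $\Delta(x)=\det(\beta_1,\dots,\beta_{k-1},x)$ has coprime integer coefficients, so $\Delta(\rho)=sd$ for some integer row $\rho$. Put
$$\tau=\frac{sd}{\Delta(y_k)}=(1+o(1))\frac{R}{\varepsilon^k|\det Y|}\qquad(d\to\infty).$$
Then $\tau y_k-\rho$ is a real combination of $\beta_1,\dots,\beta_{k-1}$. Rounding its coefficients gives an integer row $\beta_k$ with $\Delta(\beta_k)=sd$ and
$$\|\beta_k/\tau-y_k\|\le\frac1\tau\sum_{j<k}\|\beta_j\|=(1+o(1))\,\varepsilon^k|\det Y|\sum_{j<k}\|y_j\|.$$
If $\varepsilon$ is small enough, the matrix with rows $\beta_1/R,\dots,\beta_{k-1}/R,\beta_k/\tau$ thus lies in $\mathcal U$ for all large $d$.

Let $B$ have rows $\beta_1,\dots,\beta_k$. Its entries are $O(d^{1/k})$ and $|\det B|=d$. Positive rescaling of rows does not change the cone, so $(\mathbb Z^k,C_B,\pi)$ is a positive model of $S$.

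*Step 3: the generators.* Put $b=d\,\pi B^{-1}$. Up to sign this is the last row of the adjugate of $B$, so its entries are integers of size $O(d^{1-1/k})$. They are positive because the columns of $B^{-1}$ lie in $C_B\setminus\{0\}$. Also $b_k=\pm D_{k-1}$ is coprime to $d$. Since $bB=d\pi$, it follows that $\gcd(b_1,\dots,b_k)=1$ and that
$$B\mathbb Z^k\subseteq\{y\in\mathbb Z^k:d\mid b\cdot y\}.$$
Both lattices have index $d$, so they are equal. Thus $B$ carries our model to the standard model of $\langle b_1,\dots,b_k\rangle/d$. This proves (d).

The next proposition shows that the exponent is sharp.

**Proposition 5.** *For each $k\ge2$ there are a numerical semigroup $S=\langle p_1,\dots,p_k\rangle$ and a constant $\kappa>0$ such that $S=\langle b_1,\dots,b_k\rangle/d$ implies $b_1\cdots b_k\ge\kappa d^{k-1}$.*

*Proof.* We use the maximum norm. Apply Lemma 3 to $K=\mathbb R^k_{\ge0}$ and $Z=\{z\in\mathbb Z^k:\|z\|\le4k\}$. We obtain $\varphi(x)=p\cdot x$, and may assume $P\le p_i\le2P$ for some $P>0$. Put $S=\langle p_1,\dots,p_k\rangle$.

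Take the standard model $(\Lambda,C,\pi)$ of any representation $S=\langle b_1,\dots,b_k\rangle/d$. Let $L:\mathbb R^k\to\mathbb R^k$ send the $i$th basis vector to a lift of $p_i$. Then $\pi\circ L=\varphi$, and $\Gamma=L^{-1}(\Lambda)$ is a group containing $\mathbb Z^k$. Put $\delta=1/(2\sum_i p_i)$.

Suppose $\theta\in\Gamma$ is rational and $0<\|\theta\|<\delta$. Let $\rho$ be a primitive integer vector on the line $\mathbb R\theta$, and let $\epsilon\in\{0,1\}^k\setminus\{0\}$ be its reduction modulo $2$. Some integer multiple of $\theta$ is at distance less than $\delta$ from $\rho/2$. Hence some $x\in\Gamma$ is at distance less than $\delta$ from $\mathbf 1+\epsilon/2$. Since $x\ge0$, we have $\varphi(x)=\varphi(h)$ for some $h\in\mathbb N^k$. The integers $\varphi(2h)$ and $\varphi(2\cdot\mathbf 1+\epsilon)$ differ by less than $1$, so they are equal. By (1), $2h=2\cdot\mathbf 1+\epsilon$, which is impossible.

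It follows that $L$ is invertible. By Minkowski's theorem, $\Gamma$ has covolume at least $\delta^k$.

Next we show that $\varphi(x)\ge P\|x\|/2$ on $L^{-1}(C)$. This is clear if $x\ge0$. Otherwise scale $x$ so that its least coordinate is $-1$. The vector $\lceil x\rceil$ lies in $L^{-1}(C)$, has a negative coordinate, and satisfies $\varphi(\lceil x\rceil)\in S$. By (1) it is not in $Z$. Hence $\max_i x_i>4k$, and $\varphi(x)\ge P\|x\|-2Pk\ge P\|x\|/2$.

The volume of $\{y\in C:\pi(y)\le1\}$ divided by the covolume of $\Lambda$ is therefore at most $(4/(P\delta))^k$. Since $[\mathbb Z^k:\Lambda]\le d$, this ratio is at least $d^{k-1}/(k!\,b_1\cdots b_k)$. ∎

## 4. Proof of Theorem B

Since $S^{[0]}=S$, assume $e\ge1$. The monoid $T=\langle t_0,\dots,t_e\rangle$ is cofinite because $t_e$ is odd. As $t_j>2^eF$ for $j\ge1$, we have
$$S^{[e]}=2^eS\ \cup\ (\{t_1,\dots,t_e\}+T). \tag{2}$$
So $S^{[e]}$ is a numerical semigroup, and $S^{[e]}\cap2^e\mathbb Z=2^eS$.

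**Lower bound.** In any model $(\Lambda,C,\pi)$ of $S^{[e]}$, choose lifts $w_i$ of $2^ea_i$ and $z_j$ of $t_j$ for $1\le j\le e$. Put
$$W_j=\operatorname{span}(w_1,\dots,w_n,z_1,\dots,z_j).$$
The lattice and cone generated by the $w_i$, with height $\pi/2^e$, form a model of $S$. Thus $\dim W_0\ge\operatorname{nr}(S)$.

Suppose $z_{j+1}\in W_j$ for some $0\le j<e$. Write $z_{j+1}$ as a real combination of the spanning vectors, and replace each coefficient by its fractional part. The result is a point $r\in C\cap\Lambda$ with $\pi(r)\equiv t_{j+1}\pmod{2^{e-j}}$ and
$$\pi(r)\le2^eq\sum_{l=0}^j(5/2)^l<t_{j+1}.$$
Hence $\pi(r)\in\langle t_0,\dots,t_j\rangle\subseteq2^{e-j}\mathbb Z$. But $2^{e-j}\nmid t_{j+1}$, a contradiction. Therefore $\operatorname{nr}(S^{[e]})\ge\operatorname{nr}(S)+e$.

**Upper bound.** Let $(\mathbb Z^k,C,\pi)$ be a positive model of $S$ with $f$ facets, and put $m=\max(e,f)$. We construct a model of $S^{[e]}$ of dimension at most $k+e$ with at most $k+m$ facets.

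Write $C=\{y_1\ge0,\dots,y_m\ge0\}$ with rational $y_j$, allowing repetitions. Choose a surjection $l:\{1,\dots,m\}\to\{1,\dots,e\}$. Let $C_1$ be the cone over a rational $(k-1)$-simplex in the hyperplane $\pi=1$, taken so large that $C_1$ contains both $C$ and a lattice point of height $1$. For rational $\eta\ge0$, define
$$E_\eta=\Big\{(x,\lambda)\in C_1\times\mathbb R^e:\ \lambda_{l(j)}+\eta\sum_{i=1}^e\lambda_i+\eta^2y_j(x)\ge0\ \text{ for }1\le j\le m\Big\}.$$
This cone is defined by $k+m$ inequalities. Give it the lattice $\mathbb Z^{k+e}$ and the height $\Pi(x,\lambda)=2^e\pi(x)+\sum_i t_i\lambda_i$. This height is positive on the nonzero points of $E_0=C_1\times\mathbb R^e_{\ge0}$.

Let $G$ exceed all gaps and minimal generators of $S^{[e]}$, and let $\eta>0$ be small. By Lemma 2(1), $\Pi\ge0$ on $E_\eta$, and every lattice point of $E_\eta$ of height at most $G$ lies in $E_0$. Consider the finitely many lattice points $(x,\lambda)\in E_0$ of height at most $G$.

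- If $\lambda\ne0$, the point lies in $E_\eta$, because the term $\eta\sum_i\lambda_i\ge\eta$ dominates $\eta^2y_j(x)$.
- If $\lambda=0$, the point lies in $E_\eta$ exactly when $x\in C$.

Since $\pi(C_1\cap\mathbb Z^k)=\mathbb N$, formula (2) shows that the monoid $\Pi(E_\eta\cap\mathbb Z^{k+e})$ agrees with $S^{[e]}$ up to $G$. It contains every generator and no gap, so it equals $S^{[e]}$.

Together with Lemma 1 and Theorem A, the two bounds prove parts 1 and 2. For part 3, replace the cone of a model of $S$ by the cone generated by lifts of $a_1,\dots,a_n$. This is again a model, and it has at most $2^n$ facets. Part 2 gives one implication and part 1 gives the other.

**Part 4.** Fix $k\ge1$, and put $m=2^k+1$ and $L=m^3$. Let $K$ be the cone generated by $\gamma_i=(1,i,i^2)$ for $1\le i\le m$. For $i\ne j$ put
$$z_{ij}=\sum_t\gamma_t+L^2\gamma_i-L\gamma_j.$$
The linear form sending $\gamma_t$ to $(t-i)^2$ is nonnegative on $K$ and negative at $z_{ij}$, so $z_{ij}\notin K$. Apply Lemma 3 to $Z=\{z_{ij}\}$. The numerical semigroup $S=\varphi(K\cap\mathbb Z^3)$ is $3$-normalescent and contains no $\varphi(z_{ij})$.

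Suppose $S$ is a $k$-quotient. In its standard model, choose lifts $w_i\in\mathbb N^k$ of $\varphi(\gamma_i)$, and put $w=\sum_iw_i$. By the pigeonhole principle, two of the sets
$$J_i=\{l:L(w_i)_l\le (w)_l\}\subseteq\{1,\dots,k\}$$
coincide, say $J_i=J_j$ with $i\ne j$. Then $w+L^2w_i-Lw_j\ge0$. For a coordinate $l\in J_j$ this is immediate, and for $l\notin J_i$ we have $L^2(w_i)_l>L(w)_l\ge L(w_j)_l$. This lattice point has height $\varphi(z_{ij})$, a contradiction. ∎

## 5. Undecidability

A *test system* consists of an even integer $N\ge6$ and a finite list of *tests* $(I,c)$. In each test, $I\subseteq\{0,\dots,N-1\}$ is the union of two distinct *pairs* of the form $\{2a,2a+1\}$, and $c\in\mathbb Z^I$. A *solution* is a list $u_0,\dots,u_{N-1}\in\mathbb Z^3$ such that for every test $(I,c)$ there is a homomorphism $f:\mathbb Z^3\to\mathbb Z$ with $f(u_i)=c_i$ for all $i\in I$.

### From equations to tests

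**Lemma 6.** *Let $\Sigma$ be a finite system of equations in integer unknowns, each of the form $x=m$ with $m$ an integer constant, $x+y=z$, or $xy=z$. One can compute a test system that is solvable if and only if $\Sigma$ is. Its size $N$ depends only on the number of unknowns.*

*Proof.* Add unknowns $o,\iota$ and the equations $o=0$ and $\iota=1$. Introduce names $X$, $Y$, and $P_{xy}$ for all unknowns $x,y$, and write $O=P_{oo}$. Their intended values are
$$X=(1,0,0),\qquad Y=(0,1,0),\qquad P_{xy}=(x,y,1).$$
Create one pair of indices with each of the labels
$$(X,Y),\qquad (X,P_{xy}),\qquad (Y,P_{xy}),\qquad (O,P_{\iota y}).$$

We first force all vectors with the same name to be equal. Suppose two pairs carry vectors $A,B$ and $A',D$, where $A$ and $A'$ have the same name. To *glue* the pairs, impose three tests on $(A,A',B,D)$ with values
$$(1,1,0,0),\qquad(0,0,1,0),\qquad(0,0,0,1).$$
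These tests hold if and only if $A,B,D$ is a basis of $\mathbb Z^3$ and $A'=A$, since the three homomorphisms must form the dual basis.

For each $P=P_{xy}$, glue every two of $(X,Y)$, $(X,P)$, $(Y,P)$. Also glue each $(O,P_{\iota y})$ to $(Y,O)$ and to $(Y,P_{\iota y})$. The intended values pass these tests. In any solution, vectors with the same name are now equal, and $X,Y,O$ is a basis. We may assume it is the standard basis.

Add the following tests: the first four for all $x,y$, and the last three for the corresponding equations of $\Sigma$. A test on $(X,Y,P,P')$ uses the pairs $(X,P)$ and $(Y,P')$. The last column states what each test is equivalent to, given the earlier rows.

| Vectors | Values | Meaning |
|---|---|---|
| $X,Y,O,P_{xy}$ | $0,0,1,1$ | $P_{xy}$ has third coordinate $1$ |
| $X,Y,O,P_{xx}$ | $1,-1,0,0$ | $P_{xx}=(\bar x,\bar x,1)$ for some integer $\bar x$ |
| $X,Y,P_{xx},P_{xy}$ | $1,0,0,0$ | $P_{xy}$ has first coordinate $\bar x$ |
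| $X,Y,P_{yy},P_{xy}$ | $0,1,0,0$ | $P_{xy}$ has second coordinate $\bar y$ |
| $X,Y,O,P_{xx}$ | $1,0,0,m$ | $\bar x=m$ |
| $X,Y,P_{xy},P_{zo}$ | $1,1,0,0$ | $\bar x+\bar y=\bar z$ |
| $O,P_{\iota y},Y,P_{xz}$ | $0,0,1,0$ | $\bar x\bar y=\bar z$ |

For instance, in the last row the first three values force $f=(-\bar y,1,0)$. Thus a solution of the test system gives a solution of $\Sigma$. Conversely, the intended values of a solution of $\Sigma$ pass every test. ∎

### From tests to semigroups

The central step is to express each test by forbidding finitely many heights.

**Proposition 7.** *From a test system of size $N$ one can compute a finite set $\mathcal F$ of numerical semigroups with the following properties.*

1. *If the system is solvable, some $S\in\mathcal F$ has a model of dimension at most $8$ whose cone is generated by $2N$ vectors.*
2. *If some $S\in\mathcal F$ is $8$-normalescent, the system is solvable.*

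*Proof.* **The base cone.** For $0\le i<N$ put
$$\gamma_i=\left(\tbinom i0,\tbinom i1,\tbinom i2,\tbinom i3,\tbinom i4\right)\in\mathbb Z^5.$$
These vectors generate a cone $K$ over a cyclic polytope. Any five of them are linearly independent, and $\gamma_0,\dots,\gamma_4$ is a basis of $\mathbb Z^5$.

For a test $(I,c)$, there is a linear form sending each $\gamma_i$ to $\prod_{j\in I}(i-j)$. This value is zero for $i\in I$. It is positive for $i\notin I$, because $I$ consists of two pairs of consecutive integers. Consequently:

$(*)$ A nonnegative combination of the $\gamma_i$ with $i\in I$ has no other expression as a nonnegative combination of $\gamma_0,\dots,\gamma_{N-1}$.

**The family $\mathcal F$.** Choose a positive integer $M$ with $M\ge6\|c\|_1$ for every test. Put $\mu=M(M+1)$ and, for real $t\ge0$,
$$J(t)=\left[\frac t{M+1},\frac tM\right].$$
This interval has length $t/\mu$. The intervals $J(M+1),\dots,J(2M)$ have lengths in $[1/M,2/M)$, and so they cover $[1,2]$.

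For a test $(I,c)$, call $h\in\{M+1,\dots,2M\}^I$ *forbidden* if
$$c\cdot\theta\notin\mathbb Z\quad\text{for all }\theta\in\prod_{i\in I}J(h_i).$$
Let $H$ be the set of vectors $\sum_{i\in I}h_i\gamma_i$, over all tests and all their forbidden $h$. Apply Lemma 3 to $K$ and
$$Z=H\cup\Big\{2\mu\sum_{i=0}^{N-1}\gamma_i+\sum_{i=0}^4\epsilon_i\gamma_i:\ \epsilon\in\{0,1\}^5\Big\}.$$
Put $p_i=\varphi(\gamma_i)$. These are positive integers with greatest common divisor $1$. Let $\mathcal F$ consist of the numerical semigroups $S$ with
$$\langle Mp_i,(M+1)p_i:0\le i<N\rangle\ \subseteq\ S\ \subseteq\ \varphi(K\cap\mathbb Z^5)\setminus\varphi(H).$$
The monoid on the left is cofinite and contained in $\varphi(K\cap\mathbb Z^5)$. The set $H$ is finite, and membership in $\varphi(K\cap\mathbb Z^5)$ is decidable. So $\mathcal F$ is finite and computable.

**Proof of 1.** Let $(u_i)$ be a solution. Let $C\subseteq\mathbb R^5\times\mathbb R^3$ be generated by the vectors $(M\gamma_i,u_i)$ and $((M+1)\gamma_i,u_i)$. Then
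$$C=\Big\{\sum_i(s_i\gamma_i,\theta_iu_i):\ s_i\ge0,\ \theta_i\in J(s_i)\Big\}.$$
Put $\pi(x,z)=\varphi(x)$ and $S=\pi(C\cap\mathbb Z^8)$. This monoid contains all $Mp_i$ and $(M+1)p_i$, and it lies in $\varphi(K\cap\mathbb Z^5)$.

Suppose $S$ contains $\varphi(x)$, where $x=\sum_{i\in I}h_i\gamma_i$ and $h$ is forbidden for $(I,c)$. By (1), $(x,z)\in C$ for some $z\in\mathbb Z^3$. By $(*)$, $z=\sum_{i\in I}\theta_iu_i$ with $\theta_i\in J(h_i)$. The homomorphism $f$ for this test gives $c\cdot\theta=f(z)\in\mathbb Z$, a contradiction. Hence $S\in\mathcal F$.

**Proof of 2.** Let $(\Lambda,C,\pi)$ be a model of some $S\in\mathcal F$, with $\Lambda$ of rank at most $8$. Choose lifts $w_i$ of $Mp_i$ and $w_i'$ of $(M+1)p_i$. Define lattice vectors
$$v_i=w_i'-w_i,\qquad u_i=(M+1)w_i-Mw_i'.$$
Then $\pi(v_i)=p_i$ and $\pi(u_i)=0$. Since $w_i=Mv_i+u_i$ and $w_i'=(M+1)v_i+u_i$, we have
$$sv_i+\theta u_i\in C\qquad\text{whenever }s\ge0\text{ and }\theta\in J(s). \tag{3}$$
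Let $U$ be the group generated by all the $u_i$.

*Claim 1: $U$ has rank at most $3$.*

It suffices to show that $v_0,\dots,v_4$ are linearly independent modulo the real span of $U$. Suppose not. All these vectors lie in $\Lambda$, so there is a relation
$$\sum_{i=0}^4\rho_iv_i=\sum_i\alpha_iu_i$$
with $\rho\in\mathbb Z^5$ primitive and $\alpha_i\in\mathbb Q$. Let $\epsilon\in\{0,1\}^5\setminus\{0\}$ be the reduction of $\rho$ modulo $2$. Put $\rho_i=\epsilon_i=0$ for $i>4$, and put $s_i=\mu+\epsilon_i/2$ for all $i$.

Each $J(s_i)$ has length at least $1$, so we can choose $\theta_i\in J(s_i)$ with $\theta_i+\alpha_i/2\in\mathbb Z$. The point
$$\sum_i(s_iv_i+\theta_iu_i)=\sum_i\Big(\mu+\frac{\epsilon_i-\rho_i}2\Big)v_i+\sum_i\Big(\theta_i+\frac{\alpha_i}2\Big)u_i$$
lies in $C$ by (3), and the right-hand side shows that it lies in $\Lambda$. Its height $\sum_is_ip_i$ therefore belongs to $S$, and so equals $\varphi(x)$ for some $x\in K\cap\mathbb Z^5$. By (1),
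$$2x=2\mu\sum_i\gamma_i+\sum_{i=0}^4\epsilon_i\gamma_i.$$
This is impossible modulo $2$, because $\gamma_0,\dots,\gamma_4$ is a basis of $\mathbb Z^5$.

*Claim 2: if $(I,c)$ is a test, $\theta\in\mathbb R^I$ and $\sum_{i\in I}\theta_iu_i\in U$, then $c\cdot\theta\in\mathbb Z$.*

Suppose not. After replacing $\theta$ by an integer multiple, we may assume $c\cdot\theta\in[\frac13,\frac23]+\mathbb Z$. After adding an integer vector, we may also assume $\theta\in[1,2]^I$.

Choose $h\in\{M+1,\dots,2M\}^I$ with $\theta_i\in J(h_i)$ for all $i\in I$. The form $c$ varies by less than $1/3$ on the box $\prod_{i\in I}J(h_i)$, so $h$ is forbidden. But by (3), the point $\sum_{i\in I}(h_iv_i+\theta_iu_i)$ lies in $C\cap\Lambda$. Its height is $\sum_{i\in I}h_ip_i\in\varphi(H)$, a contradiction.

Now fix a test $(I,c)$, and put $U_I=U\cap\operatorname{span}_{\mathbb R}(u_i:i\in I)$. By Claim 2, $c$ is integer-valued on the real vector space $\{\theta:\sum_{i\in I}\theta_iu_i=0\}$, so it vanishes there. Hence
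$$f\Big(\sum_{i\in I}\theta_iu_i\Big)=c\cdot\theta$$
is well defined, and by Claim 2 it maps $U_I$ into $\mathbb Z$. Since $U/U_I$ is torsion-free, $U_I$ is a direct summand of $U$, and $f$ extends to $U$.

By Claim 1 we may identify $U$ with a direct summand of $\mathbb Z^3$. The vectors $u_i$ then solve the test system. ∎

### Proof of Theorem C, parts 1 and 2

By the Davis–Putnam–Robinson–Matiyasevich theorem [4], there is a fixed integer polynomial $P(\nu,x_1,\dots,x_r)$ for which it is undecidable, given $\nu\in\mathbb N$, whether $P(\nu,\cdot)$ has an integer zero.

Introduce unknowns for the constants and for the intermediate sums and products. This turns $P(\nu,\cdot)=0$ into a system $\Sigma_\nu$ as in Lemma 6, with a number of unknowns independent of $\nu$. The associated test systems therefore have a fixed size $N$. Let $\mathcal F_\nu$ be the family from Proposition 7.

Fix $k\ge8$ and put $e=k-8$. By Proposition 7 and Theorem B(1),
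$$\Sigma_\nu\text{ is solvable}\iff S^{[e]}\text{ is $k$-normalescent for some }S\in\mathcal F_\nu.$$
An algorithm for $k$-normalescence would decide the right-hand side in finitely many calls. This proves part 1.

Put $k_0=8+4^N$, and let $k\ge k_0$. A cone generated by $2N$ vectors has at most $4^N\le e$ facets. So if $\Sigma_\nu$ is solvable, Proposition 7(1) and Theorem B(2) show that $S^{[e]}$ is a $k$-quotient for some $S\in\mathcal F_\nu$. Conversely, every $k$-quotient is $k$-normalescent. Thus
$$\Sigma_\nu\text{ is solvable}\iff S^{[e]}\text{ is a $k$-quotient for some }S\in\mathcal F_\nu,$$
and being a $k$-quotient is undecidable.

Finally, for given $S$, $k$ and $d$, one can decide whether $S=\langle b_1,\dots,b_k\rangle/d$ for some $b$. Any $b_j>d\max_i a_i$ is not needed to represent the numbers $da_i$, so it may be replaced by a copy of the smallest generator. The search is therefore finite. A computable bound on the least denominator would thus decide whether $S$ is a $k$-quotient. ∎

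## 6. Decidability for $k\le3$

For a nonempty polytope $Q\subseteq\mathbb R^{k-1}$, put
$$S(Q)=\{t\in\mathbb N:tQ\cap\mathbb Z^{k-1}\ne\varnothing\}.$$
This is the monoid of heights of lattice points in the cone over $Q\times\{1\}$. By Lemma 1, $S$ is $k$-normalescent if and only if $S=S(Q)$ for some rational $Q$. By Theorem A and Lemma 2(2), $S$ is a $k$-quotient if and only if $S=S(Q)$ for some $(k-1)$-simplex $Q$ with real vertices.

Call a point *bad* if it lies in $\frac1g\mathbb Z^{k-1}$ for some gap $g$ of $S$. Then $S(Q)=S$ exactly when $Q$ contains no bad point and contains a point $p_i\in\frac1{a_i}\mathbb Z^{k-1}$ for each $i$. These conditions are invariant under integer translations and under $\mathrm{GL}_{k-1}(\mathbb Z)$.

For $k=1$, only $S=\mathbb N$ occurs. For $k=2$ the two notions coincide. If $S\ne\mathbb N$, we may then assume $Q\subseteq(0,1)$ and try all choices of the $p_i$.

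Now let $k=3$. We may assume that $S$ is not $2$-normalescent, so the points $p_i$ are never collinear. Let $A$ be the least common multiple of all minimal generators and gaps of $S$.

**Lemma 8.** *Suppose $S=S(Q)$ for a polygon $Q$. Then either $Q$ has area at most $9A$, or $S=S(Q')$ for a rational triangle $Q'$ of area at most $9A$.*

*Proof.* Since $1$ is a gap, $Q$ contains no integer point. By the planar flatness theorem [3], a plane convex body with no interior integer point has lattice width at most $1+2/\sqrt3<3$. After a unimodular change of coordinates, the $y$-range of $Q$ therefore has length less than $3$.

Let $[\alpha,\beta]$ be the $y$-range of $P=\operatorname{conv}(p_1,\dots,p_n)$. Then $\alpha<\beta$, and both lie in $\frac1A\mathbb Z$.

*Case 1: some bad point has $y$-coordinate $\gamma\in(\alpha,\beta)$.* The horizontal chord of $Q$ at $y=\gamma$ has length less than $1$. Also $\gamma$ is at distance at least $1/A$ from both ends of the $y$-range of $Q$. Chord length is a nonnegative concave function of $y$, so every horizontal chord has length at most $3A$. The area of $Q$ is at most $9A$.

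*Case 2: there is no such bad point.* Take the sections of $P$ at $y=\alpha$ and $y=\beta$. If a section is longer than $1$, shorten it to length $1$, keeping its left endpoint. Let $s_0,s_1\le1$ be the resulting lengths, and let $x=\ell(y)$ be the line through the two left endpoints. Define the rational triangle
$$Q'=\big\{(x,y):0\le x-\ell(y)\le\min\{s_0+2A(y-\alpha),\ s_1+2A(\beta-y)\}\big\}.$$

Consider the horizontal lines with $y\in\frac1A\mathbb Z$, which contain all bad points and all $p_i$. The triangle misses those with $y\notin[\alpha,\beta]$. It meets $y=\alpha$ and $y=\beta$ in exactly the two chosen segments. It meets each line strictly between them in a segment of length at least $2$.

Hence $Q'$ contains no bad point and contains an integer translate of every $p_i$, so $S(Q')=S$. Its $y$-range has length at most $4$, and its horizontal chords have length at most $1+3A\le4A$. Its area is therefore at most $8A$. ∎

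For both problems, it now suffices to consider $Q$ of area at most $9A$. Such a $Q$ contains three noncollinear points $q_0,q_1,q_2\in\frac1A\mathbb Z^2$. They span a triangle of area at least $1/(2A^2)$.

The integer matrix with columns $A(q_1-q_0)$ and $A(q_2-q_0)$ has nonzero determinant of absolute value at most $18A^3$. Using Hermite normal form and an integer translation, we may assume
$$q_0\in[0,1)^2,\qquad \|q_j-q_0\|_\infty\le18A^2\quad(j=1,2).$$
Comparing areas of triangles shows that every point $q_0+s(q_1-q_0)+t(q_2-q_0)$ of $Q$ has $|s|,|t|\le18A^3$. Thus $Q$ lies in the box $[-649A^5,649A^5]^2$.

This box contains finitely many bad points and finitely many candidates for the $p_i$. To decide whether $S$ is $3$-normalescent, test whether some choice of the $p_i$ has a convex hull with no bad point.

To decide whether $S$ is a $3$-quotient, ask for each choice whether some nondegenerate triangle in the box contains the $p_i$ and no bad point. This is a first-order sentence over the ordered field of real numbers, and such sentences are decidable by Tarski's theorem [9]. This proves Theorem C(3). ∎
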